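\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ent}{\mathbf{H}}

\title{A finitely defined factorial class of graphs\\ without an implicit representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An implicit representation of a class of graphs gives every vertex of every $n$-vertex member a code of $O(\log n)$ bits, so that adjacency can be read from two codes. Only classes of at most factorial speed can have one, and Hatami and Hatami proved by a probabilistic argument that some hereditary factorial classes do not. Their classes necessarily have infinitely many minimal forbidden induced subgraphs, while many factorial classes with finitely many have turned out to admit an implicit representation. We show that finitely many forbidden induced subgraphs are no guarantee. We describe a class of $P_6$-free chordal graphs, defined by forbidden induced subgraphs with at most $400$ vertices, which is factorial and requires codes of $\Omega(\log^2 n/\log\log n)$ bits.
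\end{abstract}

{\it Keywords}: Implicit representation; Hereditary class; Forbidden induced subgraph; Factorial property

\section{Introduction}

A graph can be stored in its own vertices by giving each of them a binary code, in such a way that two codes suffice to decide whether the two vertices are adjacent. If codes of length $O(\log n)$ are enough for the $n$-vertex graphs in a class, the class is said to admit an {\it implicit representation} \cite{KNR}. Such a class contains only $2^{O(n\log n)}$ labelled graphs on $n$ vertices, i.e.\ it has at most {\it factorial} speed. The Implicit Graph Conjecture \cite{KNR,Spinrad} asserted the converse for hereditary classes.

Hatami and Hatami \cite{HH} refuted the conjecture. They showed that the hereditary closure of a suitable random family of sparse graphs is factorial and needs codes of length $n^{1/2-\delta}$. Another probabilistic construction gives counterexamples closed under taking subgraphs \cite{monotone}. Neither argument applies to a class that is given in advance. For instance, Cardinal and Sharir \cite{CS} ask for any lower bound on semialgebraic classes that improves on counting.

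The standard way to give a hereditary class is to list its forbidden induced subgraphs. We call the class {\it finitely defined} if the list is finite. For such classes there is a long line of positive results, in which one first proves that a class is factorial \cite{Allen,boundary,P7} and then looks for an implicit representation \cite{ACLZ,HWZ}. Alecu, Alekseev, Atminas, Lozin and Zamaraev \cite{source} carried out the second step for $F_{t,p}$-free bipartite graphs and for several subclasses of chordal bipartite graphs, and they asked what, if not the speed, is responsible for an implicit representation. This leads to a basic question: is the speed responsible at least in finitely defined classes?

The counterexamples in \cite{monotone,HH} do not help here. A finitely defined class containing all forests contains all graphs of large girth, and so it is not factorial. Hence a finitely defined factorial class excludes a forest. If it also excludes some $K_{t,t}$ as a subgraph, as those counterexamples do, then it has bounded degeneracy \cite{KP} and admits an implicit representation. Nevertheless, the answer to the question is negative.

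\begin{theorem}\label{thm:main}
There is a class $\mathcal X$ of $P_6$-free chordal graphs such that
\begin{enumerate}
\item[(1)] $\mathcal X$ is defined by forbidden induced subgraphs with at most $400$ vertices;
\item[(2)] $\mathcal X$ is factorial;
\item[(3)] every labelling scheme for $\mathcal X$ uses codes of length $\Omega(\log^2 n/\log\log n)$.
\end{enumerate}
\end{theorem}

In particular, the Implicit Graph Conjecture fails for a class that is described by one universal first-order sentence and can be recognised in polynomial time. To our knowledge, no finitely defined counterexample was known.

We obtain $\mathcal X$ from a class $\mathcal M$ of graphs built on a rooted tree, in which every tree edge carries an increasing map. Altogether these maps hold only $O(n\log n)$ bits, for the same reason that merge sort makes $O(n\log n)$ comparisons. Yet a single vertex may have to remember about $\log n$ bits for each of about $\log n/\log\log n$ edges on its way to the root. A similar accumulation along root paths underlies the lower bound of Gavoille, Peleg, P\'erennes and Raz \cite{GPPR} for distance labels in trees.

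The class $\mathcal X$ consists of the graphs that look like members of $\mathcal M$ locally, and most of the work goes into showing that it is still factorial. The tree can be recovered from the graph except along its non-branching paths. There, a locally correct graph may close up into long cycles, which no finite list can exclude. We analyse these cycles through their common neighbours, in the spirit of the treatment of long holes by Cao and Marx \cite{CaoMarx}, and reduce to a theorem of Lozin and Zamaraev \cite{boundary}.

Section~\ref{sec:pre} contains the definitions. We prove the lower bound in Section~\ref{sec:implicit} and the factorial bound in Section~\ref{sec:factorial}. Section~\ref{sec:con} lists open problems.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, logarithms are binary, and $[k]=\{1,\ldots,k\}$. We write $N(x)$ for the neighbourhood of a vertex $x$, and $N(D)$ for the union of the neighbourhoods of the vertices in $D$. A vertex is {\it simplicial} if its neighbours are pairwise adjacent. Two disjoint vertex sets are {\it anticomplete} if no edge joins them. Two sets are {\it nested} if one contains the other. The tree $S_{6,6,6}$ consists of three paths with six edges each and a common end, the {\it centre}.

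A {\it hole} in a bipartite graph is an induced cycle of length at least $6$, and a bipartite graph without holes is {\it chordal bipartite}. A {\it hub} of a hole $C$ is a vertex adjacent to all vertices of $C$ in the opposite part.

In a rooted forest, every node counts as its own ancestor and descendant. Two nodes are {\it comparable} if one is an ancestor of the other.

A {\it labelling scheme} for a class consists, for every $n$, of a length $s=s(n)$ and an arbitrary Boolean function of two $s$-bit words. The vertices of each $n$-vertex graph in the class must admit $s$-bit codes on which this function computes adjacency. The {\it speed} of a class is the number of its graphs with vertex set $[n]$, and the class is {\it factorial} if the speed is $2^{\Theta(n\log n)}$. We bound speeds by describing graphs with $O(n\log n)$ bits.

\subsection{Graph classes}

\paragraph{Tree models.}
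A {\it tree model} of a graph $G$ consists of a partition of $V(G)$ into {\it rows} and {\it columns}, a rooted tree $T$, a node $t(x)$ and a real {\it height} $z(x)$ for every vertex $x$, and an increasing bijection $f_c:\mathbb R\to\mathbb R$ for every non-root node $c$. These must satisfy the following conditions:
\begin{itemize}
\item no two rows are adjacent;
\item two columns are adjacent if and only if their nodes are comparable;
\item a row $u$ and a column $v$ are adjacent if and only if $t(v)$ has a child $c$ which is an ancestor of $t(u)$ and $z(v)\le f_c(z(u))$.
\end{itemize}
Let $\mathcal M$ be the class of graphs that have a tree model. It is hereditary. The class of Theorem~\ref{thm:main} is
\[
\mathcal X=\{G:\ \text{every induced subgraph of $G$ with at most $400$ vertices is in $\mathcal M$}\}.
\]
Thus $\mathcal M\subseteq\mathcal X$, and part (1) of the theorem holds by definition.

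In a tree model, all rows are simplicial and the columns induce no $P_4$ or $C_4$. Therefore, $C_4$, $C_5$, $C_6$ and $P_6$ are not in $\mathcal M$, and the graphs in $\mathcal X$ are $P_6$-free and chordal. Since $\mathcal M$ contains all graphs of degree at most $1$, the speed of $\mathcal X$ is at least factorial.

\paragraph{Path models.}
Let $H$ be a bipartite graph whose parts are called rows and columns. A {\it path model} of $H$ gives every vertex $x$ an integer {\it level} $\ell(x)$ and a real height $z(x)$, and gives every row $u$ a further real number $\tilde z(u)$, so that a row $u$ and a column $v$ are adjacent if and only if
\[
\ell(v)<\ell(u)\ \text{ and }\ z(v)\le z(u),\qquad\text{or}\qquad \ell(v)=\ell(u)\ \text{ and }\ z(v)\le\tilde z(u).
\]
Let $\mathcal P$ be the class of bipartite graphs, with given rows and columns, in which every induced subgraph with at most $130$ vertices has a path model.

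\begin{lemma}\label{lem:clique}
If the columns of a tree model are pairwise adjacent, then the bipartite graph between its rows and its columns has a path model.
\end{lemma}

\begin{proof}
Let $t_0,\ldots,t_m$ be a path starting at the root and containing the nodes of all columns. Add a new child $t_{m+1}$ of $t_m$ carrying the identity map, and put $g_i=f_{t_{i+1}}^{-1}$. A column $v$ at $t_i$ receives level $i$ and the new height $g_i(z(v))$. A row $u$ keeps its height, and its level is the largest $i$ such that $t_i$ is an ancestor of $t(u)$. If $t(u)=t_i$, we choose $\tilde z(u)$ below all heights. Otherwise, we put $\tilde z(u)=g_i(f_c(z(u)))$, where $c$ is the child of $t_i$ that is an ancestor of $t(u)$. The two adjacency rules now agree.
\end{proof}

\subsection{Tools}

We use Dilworth's theorem and the following result.

\begin{theorem}{\rm \cite{boundary}}\label{thm:LZ}
For every forest $F$, the class of chordal bipartite graphs with no induced copy of $F$ has at most factorial speed.
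\end{theorem}

We write $\ent$ for Shannon entropy. Besides the chain rule and subadditivity, we need the inequality $\ent(X\mid Y,Z)\ge \ent(X\mid Y)-\ent(Z)$.

\section{Implicit representations}\label{sec:implicit}

Since $\mathcal M\subseteq \mathcal X$, the next theorem implies part (3) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $k\ge 9$ and $n\ge 2k^{16k}$. Every labelling scheme for $\mathcal M$ satisfies $s(n)\ge\frac12k^2\log k$. Consequently, $s(n)=\Omega(\log^2 n/\log\log n)$.
\end{theorem}

\begin{proof}
Put $q=k^4$ and $s=s(n)\ge 1$. We construct a random graph in $\mathcal M$ on a fixed vertex set. Let $T$ be the complete $q^2$-ary tree of depth $k$, and let $\Sigma=\{0,\ldots,q-1\}$ and $\Sigma^+=\{0,\ldots,q+k-1\}$. We regard a word $y_1y_2\ldots$ over $\Sigma^+$ as the number $0.y_1y_2\ldots$ in base $q+k$.

For every non-root node $c$, every $j\in[k]$ and every $\pi\in\Sigma^{2j-1}$, choose a {\it shift} $a(c,\pi)\in\{0,\ldots,k-1\}$ uniformly and independently. We say that this shift has {\it rank} $j$. For $z\in\Sigma^{2k}$, let $f_c(z)$ be the word obtained from $z$ by adding $a(c,z_1\ldots z_{2j-1})$ to the letter $z_{2j}$, for each $j\in[k]$. The amount added to a letter depends only on the preceding letters. Hence $f_c$ is strictly increasing on $\Sigma^{2k}$, and we extend it to an increasing bijection of $\mathbb R$.

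For every leaf $x$ and every $z\in\Sigma^{2k}$, place a row $(x,z)$ of height $z$ at $x$. For every internal node $t$, every $j\in[k]$ and every $y\in(\Sigma^+)^{2j}$, place a column of height $y$ at $t$, and say that it has rank $j$. An internal node has $(q+k)^{2j}\le 2q^{2j}$ columns of rank $j$. There are $q^{4k}$ rows and at most $q^{4k}$ columns, so we can add isolated rows to obtain exactly $n$ vertices. For every outcome of the shifts, fix codes provided by the scheme. The code of each vertex is now a random variable.

Fix a leaf $x$, and let $t_0,\ldots,t_k=x$ be the path from the root to $x$. For $(j,i)\in[k]^2$, let $L(j,i)$ be the list of codes of the columns of rank $j$ at $t_{i-1}$, and let $S(j,i)$ be the list of the $q^{2j-1}$ shifts of rank $j$ at $t_i$. These two lists together have entropy at most $3sq^{2j}$. Order the pairs $(j,i)$ lexicographically. Let $F(j,i)$ consist of $L(j,i)$ and of all lists $L(j',i')$ and $S(j',i')$ with $(j',i')<(j,i)$.

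Let $\lambda$ be the code of a row $(x,z)$, and put $a_{j,i}=a(t_i,z_1\ldots z_{2j-1})$. Among the columns of rank $j$ at $t_{i-1}$, the highest neighbour of this row is the one whose height is the prefix of $f_{t_i}(z)$ of length $2j$. Since $z$ is fixed, $a_{j,i}$ is therefore a function of $\lambda$ and $F(j,i)$. It follows that
\[
\ent(\lambda\mid F(j,i))=\ent(a_{j,i}\mid F(j,i))+\ent(\lambda\mid F(j,i),a_{j,i}).
\]
If $(j',i')$ is the next pair, then $F(j',i')$ determines both $F(j,i)$ and $a_{j,i}$, so the last term is at least $\ent(\lambda\mid F(j',i'))$. Adding up, we obtain
\begin{equation}\label{eq:chain}
s\ \ge\ \ent(\lambda)\ \ge\ \sum_{(j,i)\in[k]^2}\ent(a_{j,i}\mid F(j,i)).
\end{equation}

We now fix $(j,i)$ and average the corresponding term over all rows $(x,z)$. Split $F(j,i)$ into the lists $F_<$ of rank less than $j$ and the lists $F_=$ of rank $j$. Then
\[
\ent(F_<)\le 6ksq^{2j-2}\qquad\text{and}\qquad \ent(F_=)\le 3ksq^{2j}.
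\]
The variable $F_=$ is the same for all leaves below $t_{i-1}$. The $q^2$ children of $t_{i-1}$ carry independent lists of shifts of rank $j$, each of entropy $q^{2j-1}\log k$. By subadditivity, the average of $\ent(S(j,i)\mid F_=)$ over $x$ is at least $q^{2j-1}\log k-3ksq^{2j-2}$. Hence the average of $\ent(S(j,i)\mid F(j,i))$ is at least $q^{2j-1}\log k-9ksq^{2j-2}$.

For fixed $x$, the variable $F(j,i)$ does not depend on the choice of $z$, while $a_{j,i}$ runs through the $q^{2j-1}$ entries of $S(j,i)$ equally often. By subadditivity again, the average of $\ent(a_{j,i}\mid F(j,i))$ over $(x,z)$ is at least $\log k-9ks/q$. Now (\ref{eq:chain}) gives
\[
s\ge k^2\log k-9s/k,
\]
and so $s\ge\frac12k^2\log k$. For large $n$, the largest admissible $k$ has order $\log n/\log\log n$, which proves the last statement.
\end{proof}

For the class $\mathcal M$ itself, this bound has the right order.

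\begin{theorem}\label{thm:upper}
The class $\mathcal M$ has a labelling scheme with $s(n)=O(\log^2n/\log\log n)$.
\end{theorem}

\begin{proof}
Take a tree model of an $n$-vertex graph. Delete the subtrees that hold no vertices. Suppress every node $c$ that holds no vertex and has only one child, passing $f_c$ to that child. At most $2n$ nodes remain, and we name them by their depth-first intervals, from which ancestry can be read.

Let $d=\lceil\log n/\log\log n\rceil$. Call a non-root node {\it light} if its subtree has at most a $1/d$ fraction of the nodes in the subtree of its parent. Every node has fewer than $d$ non-light children and $O(d)$ light ancestors. Number the rows by increasing height, and do the same for the columns.

Each vertex stores its type, its number and its node. A column $v$ also stores every non-light child $c$ of $t(v)$, together with the smallest number of a row adjacent to $v$ in the subtree of $c$, if any. A row $u$ stores the parent of every light ancestor of $t(u)$, together with the largest number of a column adjacent to $u$ at that parent, if any. These $O(d\log n)$ bits determine adjacency.
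\end{proof}

\section{Factorial properties}\label{sec:factorial}

It remains to prove part (2) of Theorem~\ref{thm:main}. In Sections~\ref{sec:path}--\ref{sec:holes} we show that $\mathcal P$ has at most factorial speed, and in Section~\ref{sec:X} we deduce the same for $\mathcal X$.

\subsection{Path models}\label{sec:path}

In a graph with a path model, the {\it span} of a connected vertex set is the real interval between its smallest and its largest level.

\begin{lemma}\label{lem:path}
Let $H$ be a graph with a path model.
\begin{enumerate}
\item[(a)] Columns on the same level have nested neighbourhoods. Consequently, the span of an induced $P_5$ has positive length.
\item[(b)] The spans of two anticomplete connected sets have at most one common point.
\item[(c)] $H$ has no hole and no induced $S_{6,6,6}$.
\item[(d)] Let $P^-$ and $P^+$ be the first and the last eleven vertices of an induced path $P$. Let $Z$ be a connected set which is anticomplete to $P^-\cup P^+$ and contains five consecutive vertices of $P$. Then $P^-\cup P^+$ contains a row and a column whose levels are smaller than all levels in $Z$, and a row and a column whose levels are larger than all levels in $Z$.
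\end{enumerate}
\end{lemma}

\begin{proof}
(a) On a given level, the neighbourhood of a column shrinks as its height grows. An induced $P_5$ contains an induced $2K_2$, whose two columns must therefore lie on different levels.

(b) Otherwise both spans contain $[i,i+1]$ for some integer $i$. The two sets then contain edges $uv$ and $u'v'$, respectively, where the columns $v,v'$ have levels at most $i$ and the rows $u,u'$ have levels greater than $i$. As $uv'$ and $u'v$ are non-edges, we get $z(v)\le z(u)<z(v')\le z(u')<z(v)$, a contradiction.

(c) By (a), the columns of a hole lie on different levels. Take the column of largest level and let $u,u'$ be its neighbours on the hole. Let $v$ and $v'$ be the other neighbours of $u$ and $u'$, respectively. Both have smaller levels than $u$ and $u'$, and we get the same contradiction as in (b).

In an induced $S_{6,6,6}$, the last five vertices of the three legs form pairwise anticomplete copies of $P_5$. By (a) and (b), the span of one copy lies between the spans of the other two. It is then contained in the span of the path formed by the other two legs and the centre, contrary to (b).

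(d) The spans of $P^-$, $Z$ and $P^+$ have positive length and disjoint interiors. Suppose the span of $P^+$ is the middle one. Then it is contained in the span of the subpath of $P$ that starts with $P^-$ and ends with the five given vertices. This subpath is anticomplete to $P^+$, contrary to (b). The same applies to $P^-$, so the span of $Z$ is the middle one.

Each of $P^-$ and $P^+$ contains two anticomplete copies of $P_5$. By (a) and (b), the span of one of these two copies is disjoint from the span of $Z$. This gives the required rows and columns.
\end{proof}

By (c), a graph in $\mathcal P$ is $S_{6,6,6}$-free, and each of its holes has more than $130$ vertices.

\subsection{Slices}

In a path model, a row $a$ {\it dominates} a row $u$ if $\ell(a)\ge\ell(u)$ and $z(a)\ge z(u)$. In this case, every column in $N(u)\setminus N(a)$ has level $\ell(u)$.

Let $H\in\mathcal P$, let $u$ be a row and let $D$ be a set of rows. We call $N(u)\setminus N(D)$ a {\it slice} of $u$ if there is a set $Y\supseteq D\cup\{u\}$ of at most $62$ vertices such that, in every path model of $H[Y]$, some row of $D$ dominates $u$. The set $Y$ is a {\it certificate} of the slice. An edge $uv$ is a {\it slice edge} if $v$ belongs to a slice of $u$.

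\begin{lemma}\label{lem:slices}
The set of slice edges of an $n$-vertex graph $H\in\mathcal P$ can be described with $O(n\log n)$ bits.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be slices of rows $u$ and $u'$, and assume that $u=u'$ or $S\cap S'\ne\emptyset$. We claim that the columns in $S\cup S'$ have pairwise nested neighbourhoods. Suppose $w,w'\in S\cup S'$ do not, as witnessed by two rows. Take these four vertices, certificates of $S$ and $S'$, and a column of $S\cap S'$ if $u\ne u'$. This gives at most $129$ vertices, so they induce a graph with a path model. In this model, the columns from $S$ have level $\ell(u)$ and those from $S'$ have level $\ell(u')$. Hence $\ell(u)=\ell(u')$ and $\ell(w)=\ell(w')$, contrary to Lemma~\ref{lem:path}(a).

Two slices $S,S'$ of the same row $u$ are nested. Otherwise, take $w\in S\setminus S'$ and $w'\in S'\setminus S$, where by symmetry $N(w)\subseteq N(w')$. Write $S'=N(u)\setminus N(D')$. Since $w'$ has no neighbour in $D'$, neither does $w$, and so $w\in S'$, a contradiction. Thus every row $u$ incident with a slice edge has a largest slice $S(u)$.

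Order the columns by increasing degree, breaking ties arbitrarily. Suppose a column $v$ is immediately followed by $w$ in $S(u)$ and by $w'$ in $S(u')$, with $v<w'<w$. By the first paragraph, $N(v)\subseteq N(w')\subseteq N(w)$. Since $v$ and $w$ belong to the slice $S(u)$, so does $w'$, a contradiction. Therefore, a column has the same successor in all sets $S(u)$ in which it has one. It suffices to record these successors and the first and last element of each $S(u)$.
\end{proof}

\subsection{Holes}\label{sec:holes}

We will repeatedly use the following observation. Let $C$ be a hole, and let $p\notin C$ be a vertex that has at least two neighbours on $C$ and is not a hub of $C$. The neighbours of $p$ divide $C$ into arcs, one of which has length at least $4$. Together with $p$, this arc forms a hole, which we call a {\it detour} of $C$ through $p$. The detour is shorter than $C$, unless $p$ has exactly two neighbours on $C$ and they are at distance $2$ along $C$.

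\begin{lemma}\label{lem:near}
Let $H\in\mathcal P$ be connected, and let $C$ be a hole of $H$ without a hub. Then every vertex of $H$ is at distance at most $6$ from $C$.
\end{lemma}

\begin{proof}
Otherwise there is a path $p_0,p_1,\ldots,p_7$ in which $p_i$ is at distance $i$ from $C$. If $p_0$ is the only neighbour of $p_1$ on $C$, then $C$ and $p_1,\ldots,p_6$ contain an induced $S_{6,6,6}$ with centre $p_0$. If not, then a detour through $p_1$ and the vertices $p_2,\ldots,p_7$ contain an induced $S_{6,6,6}$ with centre $p_1$.
\end{proof}

\begin{lemma}\label{lem:nohub}
If no hole of $H\in\mathcal P$ has a hub, then $H$ is the union of two $S_{6,6,6}$-free chordal bipartite graphs.
\end{lemma}

\begin{proof}
Choose a root in every connected component, and let the {\it depth} of a vertex be its distance from the root of its component. Let $H_1$ and $H_2$ be the subgraphs induced by the vertices of depth at most $7$ and at least $7$, respectively. Their union is $H$, and $H_2$ has no hole by Lemma~\ref{lem:near}.

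Suppose $H_1$ has a hole, and choose one, $C$, with the smallest sum of depths. Let $c$ be a vertex of $C$ of largest depth $i$. Its neighbours $a,b$ on $C$ have depth $i-1$. Take a shortest path from $a$ to $b$ whose inner vertices have depth at most $i-2$. Together with $c$ it forms an induced cycle with at most $14$ vertices, which must be a $C_4$. So $a$ and $b$ have a common neighbour $p$ of depth $i-2$, and $p\notin C$. A detour of $C$ through $p$ avoids $c$. It is therefore a hole of $H_1$ with a smaller sum of depths, a contradiction.
\end{proof}

The next lemma shows that, up to slice edges, a hole with a hub lies in a set on which every outside vertex has all or none of its possible neighbours.

\begin{lemma}\label{lem:split}
Let $H\in\mathcal P$ and $X\subseteq V(H)$, and suppose $H[X]$ contains a hole together with a hub of it. Then there are sets $R\subsetneq K\subsetneq X$, where $R$ consists of two rows and two columns, such that every $x\in X\setminus K$ satisfies the following.
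\begin{enumerate}
\item[(1)] If $x$ has two neighbours in $R$, then $x$ is adjacent to all vertices of $K$ in the opposite part.
\item[(2)] Otherwise, all edges between $x$ and $K$ are slice edges of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $H[X]$. Let $C$ be a shortest hole among those with a hub, and let $W$ be the set of its hubs.

\begin{claim}\label{cl:two}
A vertex $p\notin W$ has at most two neighbours on $C$, and if it has two, then they are at distance $2$ along $C$.
\end{claim}

Suppose not. Then $p\notin C$, and a detour $C'$ through $p$ is shorter than $C$. A vertex $y\in W$ is adjacent to all vertices of $C'$ in the part opposite to $y$, except possibly $p$. If $p$ were an exception, then $y$ and the five consecutive vertices of $C'$ centred at $p$ would induce a $C_6$. Hence $y$ is a hub of $C'$, contrary to the choice of $C$. This proves the claim.

\medskip
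Let $K^+$ be the vertex set of the component of $H[X\setminus W]$ that contains $C$. By Lemma~\ref{lem:near}, every vertex of $H[K^+]$ is at distance at most $6$ from $C$ in this graph. Let $K$ consist of those vertices of $K^+$ that are adjacent to all vertices of $W$ in the opposite part. Then $V(C)\subseteq K$, and $K\ne X$ since $W\neq\emptyset$. Let $R$ consist of two rows at distance $4$ along $C$ and two columns at distance $4$ along $C$. By Claim~\ref{cl:two}, the vertices with two neighbours in $R$ are exactly those of $W$. This proves (1).

For (2), consider an edge between $K$ and a vertex $x\notin K\cup W$. Denote its ends by $u$ and $v$, where $u$ is the row. Since $x\in K^+\setminus K$, some $y\in W$ in the part opposite to $x$ is non-adjacent to $x$.

Let $Q$ be a shortest path from $u$ to $C$ in $H[K^+]$. Number the vertices of $C$ consecutively as $\ldots,c_{-1},c_0,c_1,\ldots$, so that $Q$ ends at $c_0$. By Claim~\ref{cl:two}, the connected set $Z=V(Q)\cup\{c_{-2},\ldots,c_2\}$ is anticomplete to the vertices $c_i$ with $4\le|i|\le27$.

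Let $P$ be the path $c_{-m},\ldots,c_m$, where $m\in\{14,27\}$, and let $P^-$ and $P^+$ be its first and last eleven vertices. Applying Claim~\ref{cl:two} to $v$, we can choose $m$ so that $v$ has no neighbour in $P^-\cup P^+$. The set $Y=V(P)\cup V(Q)\cup\{y\}$ has at most $55+6+1=62$ vertices. Consider any path model of $H[Y]$.

Assume first that $x=v$, so that $y$ is a row. By Lemma~\ref{lem:path}(d), there are columns $v^-,v^+$ in $P^-\cup P^+$ with $\ell(v^-)<\ell(u)<\ell(v^+)$. Both are adjacent to $y$, and $v^-$ is not adjacent to $u$. Hence $\ell(u)<\ell(v^+)\le\ell(y)$ and $z(u)<z(v^-)\le z(y)$, i.e.\ $y$ dominates $u$. So $N(u)\setminus N(y)$ is a slice with certificate $Y$, and it contains $v$.

Assume now that $x=u$, so that $y$ is a column. Let $D$ be the set of rows in $P^-\cup P^+$. By Lemma~\ref{lem:path}(d), there are $a^-,a^+\in D$ with $\ell(a^-)<\ell(u)<\ell(a^+)$. Both are adjacent to $y$, so $\ell(y)\le \ell(a^-)<\ell(u)$. Since $u$ is not adjacent to $y$, we get $z(u)<z(y)\le z(a^+)$, i.e.\ $a^+$ dominates $u$. So $N(u)\setminus N(D)$ is a slice with certificate $Y$, and it contains $v$ by the choice of $m$.
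\end{proof}

\begin{theorem}\label{thm:P}
The class $\mathcal P$ has at most factorial speed.
\end{theorem}

\begin{proof}
Let $H\in\mathcal P$ have $n\ge5$ vertices. Record its bipartition and, using Lemma~\ref{lem:slices}, its slice edges. Starting from $X=V(H)$, replace a set $X$ by the two sets $K$ and $(X\setminus K)\cup R$ whenever Lemma~\ref{lem:split} applies to it. The subgraphs induced by these two sets, together with the slice edges, determine $H[X]$.

Each of the new sets has at least five vertices, and the sum of the numbers $|X|-4$ over the current sets never changes. Therefore, the process ends with at most $n$ sets of total size at most $5n$. We record these sets and the ordered binary tree of replacements with $O(n\log n)$ bits. This also determines every set $R$, as the intersection of the two sets created with it.

In the subgraphs induced by the final sets, no hole has a hub. By Lemma~\ref{lem:nohub} and Theorem~\ref{thm:LZ}, all these subgraphs together can be described with $O(n\log n)$ bits.
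\end{proof}

\subsection{The class $\mathcal X$}\label{sec:X}

We first show that the rows and columns of the local models can be chosen consistently.

\begin{lemma}\label{lem:colours}
Let $G\in\mathcal X$ have no two vertices with the same closed neighbourhood, and let $A$ be the set of its simplicial vertices. For every set $X$ of at most $130$ vertices, $G[X]$ has a tree model whose set of rows is $X\cap A$.
\end{lemma}

\begin{proof}
Adjacent simplicial vertices have the same closed neighbourhood, so $A$ is independent. For each vertex of $X\setminus A$, add two non-adjacent neighbours of it to $X$. The resulting set has at most $390$ vertices, so it induces a graph with a tree model. All vertices of $X\setminus A$ are columns in this model, because rows are simplicial. Restrict the model to $X$.

Suppose $w\in X\cap A$ is a column. Its neighbours in $X$ lie outside $A$ and are pairwise adjacent, so their nodes and $t(w)$ are pairwise comparable. Let $t$ be the deepest of these nodes. A vertex of $X\setminus A$ is adjacent to $w$ if and only if its node is an ancestor of $t$. We may therefore turn $w$ into a row of sufficiently large height at a new child of $t$. Doing this for all such $w$ at once gives the required model.
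\end{proof}

\begin{theorem}\label{thm:X}
The class $\mathcal X$ has at most factorial speed.
\end{theorem}

\begin{proof}
Let $G\in\mathcal X$ have $n$ vertices. While there are two vertices with the same closed neighbourhood, we record the pair and delete one of them. Afterwards we record and delete the isolated vertices. This takes $O(n\log n)$ bits, so we may assume that Lemma~\ref{lem:colours} applies and that $G$ has no isolated vertices. We call the simplicial vertices rows and denote the set of the remaining vertices, the columns, by $B$. All tree models below are those given by Lemma~\ref{lem:colours}.

The graph $G[B]$ has no induced $P_4$ or $C_4$, so adjacent columns have nested closed neighbourhoods in $G[B]$. Group the columns with equal closed neighbourhoods in $G[B]$ into {\it bags}. Declare a bag $Q$ to be an ancestor of a bag $Q'$ if its closed neighbourhood contains that of $Q'$. Two ancestors of one bag are adjacent, and hence comparable. Thus the bags form a rooted forest, and two columns are adjacent if and only if their bags are comparable.

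The neighbourhood of a row is a clique, so the bags it meets are pairwise comparable. We call the deepest of them the {\it home} of the row. We record the bags, the forest and the homes. It remains to describe the edges between rows and columns.

For a bag $Q$, the bipartite graph between $Q$ and the rows with home $Q$ belongs to $\mathcal P$, by Lemmas~\ref{lem:clique} and~\ref{lem:colours}. These graphs are vertex-disjoint, so by Theorem~\ref{thm:P} we can describe all of them with $O(n\log n)$ bits.

Every other edge joins a row to a proper ancestor of its home. To study these edges, we use the following fact. If the bag of $v$ is a proper ancestor of the bag of $w$, then some column other than $w$ is adjacent to $v$ and not to $w$. We call such a column a {\it witness} for $(v,w)$. In a tree model containing $v$, $w$ and a witness, $t(v)$ is a proper ancestor of $t(w)$. Indeed, these nodes are comparable, and if $t(w)$ were an ancestor of $t(v)$, then every node comparable with $t(v)$ would be comparable with $t(w)$.

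Let $A(Q)$ be the set of rows whose home is a descendant of $Q$.

\begin{claim}\label{cl:rows}
The rows in $A(Q)$ have pairwise nested neighbourhoods in the union of the proper ancestors of $Q$.
\end{claim}

Suppose $u,u'\in A(Q)$, and the proper ancestors of $Q$ contain columns $v\in N(u)\setminus N(u')$ and $v'\in N(u')\setminus N(u)$. Choose $w_0\in Q$, and neighbours $w$ of $u$ and $w'$ of $u'$ in their respective homes. Take a tree model on these vertices and on witnesses for the pairs in $\{v,v'\}\times\{w_0,w,w'\}$.

The nodes $t(w_0)$, $t(w)$, $t(w')$ are proper descendants of $t(v)$, and the last two are comparable with the first. So all three lie in the subtree of one child $c$ of $t(v)$, and so do $t(u)$ and $t(u')$. Hence $f_c(z(u'))<z(v)\le f_c(z(u))$, which gives $z(u')<z(u)$. The same argument with $v'$ gives the opposite inequality. This proves the claim.

\begin{claim}\label{cl:cols}
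Let $A^-(Q)$ be the set of rows whose home is a proper descendant of $Q$. Then $Q$ can be split into two sets $Q_1,Q_2$, in each of which the columns have pairwise nested neighbourhoods in $A^-(Q)$.
\end{claim}

By Dilworth's theorem, it suffices to exclude three columns of $Q$ with pairwise non-nested neighbourhoods in $A^-(Q)$. Suppose there are three such columns, and take at most six rows of $A^-(Q)$ that demonstrate this. For each of these rows take a neighbour $w$ in its home, and add a witness for $(v,w)$ for each of the three columns $v$. Consider a tree model on these at most $33$ vertices.

The nodes of the three columns are pairwise comparable. Let $t$ be the deepest of them. All chosen rows lie at proper descendants of $t$. Columns at $t$ have nested neighbourhoods among these rows, according to their heights. A column at a proper ancestor of $t$ reaches all these rows through the same child, so its neighbours among them are those whose height is at least some threshold. Such columns have nested neighbourhoods too. Two of the three columns are of the same kind, a contradiction. This proves the claim.

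\medskip
For every bag $Q$, record the sets $Q_1,Q_2$ and order each of them by decreasing neighbourhood in $A^-(Q)$. To a row $u$ associate the sequence of the numbers $|N(u)\cap Q|$, where $Q$ runs down the forest from a root to the home of $u$. Record a linear order of all rows in which these sequences are lexicographically non-decreasing. By Claim~\ref{cl:rows}, the neighbourhoods of the rows of $A(Q)$ in the proper ancestors of $Q$ grow along this order.

Now let $Q'$ be a child of $Q$ and let $i\in\{1,2\}$. Every row of $A(Q')$ is adjacent to an initial segment of $Q_i$, and the length of the segment is non-decreasing along the order of the rows. So the number of possibilities for the edges between $A(Q')$ and $Q_i$ is at most
\[
b(Q',i)=\binom{|A(Q')|+|Q_i|}{|Q_i|}.
\]
These pairs of sets account for all remaining edges, so it suffices to bound the product of the numbers $b(Q',i)$.

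Let $m(Q)$ be the number of vertices whose bag or home is a descendant of $Q$. Each bag $Q$ has at most one child $Q'$ with $m(Q')>m(Q)/2$, and for this child we use $b(Q',i)\le(n+1)^{|Q_i|}$. These factors contribute at most $(n+1)^n$ in total. For any other child, we use $|A(Q')|\le m(Q')$ and $|Q_i|\le m(Q)-m(Q')$ to get
\[
b(Q',i)\le\binom{m(Q)}{m(Q')}\le\left(\frac{e\,m(Q)}{m(Q')}\right)^{m(Q')}\le\left(\frac{m(Q)}{m(Q')}\right)^{3m(Q')}.
\]
Charge the factor $(m(Q)/m(Q'))^3$ to each of the $m(Q')$ vertices counted at $Q'$. The ratios $m(Q)/m(Q')$ along a path from a root are at least $1$ and have product at most $n$. Hence, for each $i$, a vertex is charged at most $n^3$. The whole product is thus at most $(n+1)^nn^{6n}$, and the remaining edges can be described with $O(n\log n)$ bits.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:X}, together with the observations following the definition of $\mathcal X$, prove Theorem~\ref{thm:main}.

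\section{Conclusion}\label{sec:con}

We have shown that factorial speed does not guarantee an implicit representation even in finitely defined classes. Any characterisation of implicit representations for these classes must therefore involve more than counting.

Several questions remain. We made no attempt to optimise the constant $400$, and it would be interesting to find a counterexample with a short list of small forbidden graphs. Our proof uses the edges between columns to recover the tree, so it does not give a class of bipartite graphs. Is there a counterexample defined within bipartite graphs by finitely many forbidden induced subgraphs? By Theorem~\ref{thm:upper} our lower bound is tight for $\mathcal M$, but we have not determined the optimal code length for $\mathcal X$. More generally, does every finitely defined factorial class have codes of polylogarithmic length? Finally, can one decide from a finite list of forbidden induced subgraphs whether the class admits an implicit representation?

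\end{document}
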